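\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\solvmfd}{\Gamma\backslash G}
\newcommand{\step}[2]{\smallskip\noindent\texttt{Step #1} -- {\itshape #2}\par\noindent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
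\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Bott-Chern cohomology of solvmanifolds with arbitrary invariant complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every solvmanifold with a left-invariant complex structure we attach an explicit finite-dimensional double complex. We prove that it computes the Dolbeault, Bott-Chern, and Aeppli cohomologies, up to the contribution of finitely many orbits of Fourier modes, which are singled out by an explicit polytope. There are no such modes, whatever the lattice, if the moduli of the diagonal characters of the adjoint representation have pluriharmonic logarithms, or if the group is almost Abelian. This includes the solvmanifolds of splitting type, the complex parallelizable ones, those of rigid type, and those with Abelian complex structure. For any group and any invariant complex structure, such modes disappear on a finite quotient. In all cases the finite complex decides the $\del\delbar$-Lemma. An example of complex dimension three shows that the exceptional modes cannot be ignored: its finite coverings have unbounded Bott-Chern numbers.
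\end{abstract}

\maketitle

\section*{Introduction}

The double complex $(\wedge^{\bullet,\bullet}X,\del,\delbar)$ of a compact complex manifold $X$ defines, besides the de Rham and Dolbeault cohomologies, the \emph{Bott-Chern} and \emph{Aeppli cohomologies}
\[
H^{\bullet,\bullet}_{BC}(X)=\frac{\ker\del\cap\ker\delbar}{\operatorname{im}\del\delbar},\qquad
H^{\bullet,\bullet}_{A}(X)=\frac{\ker\del\delbar}{\operatorname{im}\del+\operatorname{im}\delbar}.
\]
The $\del\delbar$-Lemma is the injectivity of the natural map from Bott-Chern to de Rham cohomology. We say that a sub-complex \emph{computes the cohomologies of $X$} if its inclusion is an isomorphism in de Rham, Dolbeault, conjugate Dolbeault, Bott-Chern, and Aeppli cohomology. We look for explicit sub-complexes with this property when $X=\solvmfd$ is a solvmanifold with a left-invariant complex structure $J$.

For nilmanifolds the problem is now solved. After the partial results in \cite{sakane,cfgu,cf,angella,frr}, K.~Hasegawa, L.~Sillari, and A.~Tomassini \cite{hst} proved that the left-invariant forms always suffice. Their proof relies on a polynomial biholomorphism between $(G,J)$ and $\C^n$. For a solvmanifold, $(G,J)$ need not even be Stein \cite{kanda}.

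For solvmanifolds, D.~Angella and H.~Kasuya \cite[Theorems 2.16 and 2.22]{ak}, building on \cite{kasuya-mathz,kasuya-mrl}, found finite-dimensional sub-complexes in two cases. In the first, $G$ is a complex Lie group. In the second, $X$ is of \emph{splitting type}: $G=\C^n\ltimes N$, where $\C^n$ acts semi-simply by holomorphic automorphisms of the nilpotent group $N$. S.~Console, A.~Fino, and H.~Kasuya \cite[\S5]{cfk} computed the Dolbeault cohomology when the Mostow fibration is holomorphic and $J$ commutes with the semi-simple part of $\Ad$. The hypothesis on the Dolbeault cohomology of the fibre made in these papers is automatic by \cite{hst}. Some families with non-holomorphic Mostow fibration have been treated separately, such as the Oeljeklaus-Toma manifolds \cite{ot,kasuya-ot,ados} and the Endo-Pajitnov manifolds \cite{os}. Finally, J.~Stelzig \cite{stelzig} showed that the passage from Dolbeault to Bott-Chern cohomology is formal.

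\medskip

In this paper $G$ and $J$ are arbitrary. Let $\dim_\R G=2n$, and let $\alpha_1,\dots,\alpha_{2n}\colon G\to\C^*$ be the diagonal entries of $\Ad$ in a triangularizing basis of $\g_\C$. For $I\subseteq\{1,\dots,2n\}$ put $\alpha_I=\prod_{k\in I}\alpha_k$. Let $\mathcal B_\Gamma$ be the set of unitary characters $\beta$ of $G$, trivial on $\Gamma$, such that $\beta\alpha_I^{-1}$ is a holomorphic function on $(G,J)$ for some $I$. Then
\begin{equation}\label{eq:C}
C_\Gamma^{\bullet,\bullet}:=\bigoplus_{\beta\in\mathcal B_\Gamma}\beta\cdot\wedge^{\bullet,\bullet}\g_\C^*
\end{equation}
is a sub-complex of $\wedge^{\bullet,\bullet}X$ of dimension at most $16^n$. We also expand forms in Fourier series along a series of rational ideals. We call a non-zero frequency \emph{resonant} if its $G$-orbit meets the restriction of the polytope
\begin{equation}\label{eq:Pi}
\Pi:=\Big\{\sum_{k=1}^{2n}t_k\,(d\log|\alpha_k|)\circ J\;:\;0\le t_k\le1\Big\}\subset\g^*;
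\end{equation}
see Definition \ref{def:res}.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:main} and Section \ref{sec:appl}).}
{\itshape Let $X=\solvmfd$ be any solvmanifold with a left-invariant complex structure $J$. The resonant frequencies form finitely many $\Gamma$-orbits, and the cohomologies of $X$ are computed by the direct sum of $C_\Gamma^{\bullet,\bullet}$ and the Fourier components of these orbits. Moreover:
\begin{enumerate}
\item $C_\Gamma^{\bullet,\bullet}$ alone computes the cohomologies of $X$, for every lattice $\Gamma$, if the functions $\log|\alpha_k|$ are pluriharmonic, or if $G$ is almost Abelian, or more generally under Assumption \ref{ass};
\item with no assumption, $\Gamma$ has finite index in a lattice $\Gamma'$ such that $C_{\Gamma'}^{\bullet,\bullet}$ computes the cohomologies of $\Gamma'\backslash G$;
\item with no assumption, $X$ satisfies the $\del\delbar$-Lemma if and only if $C_\Gamma^{\bullet,\bullet}$ does.
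\end{enumerate}}
\smallskip

The first condition in (i) holds as soon as $J[\g,\g]$ lies in the nilradical. So it contains both cases of \cite{ak} and the settings of \cite{cfk} and \cite{hst}, and it requires no splitting, no semi-simplicity, and no holomorphic fibration. It also holds for all Abelian complex structures and for all groups of rigid type.

We do not compute the resonant components in general. The next result shows that they really contribute, and that no sub-complex of dimension bounded in terms of $(G,J)$ can work for all solvmanifolds.

\smallskip
\noindent{\bfseries Theorem (see Theorem \ref{thm:example}).}
{\itshape There is a completely-solvable solvmanifold with a left-invariant complex structure, of complex dimension $3$, whose finite coverings have unbounded Hodge numbers and unbounded Bott-Chern numbers. This cannot happen in lower dimension.}
\smallskip

The proof of the main theorem is independent of the earlier results on the Dolbeault cohomology of nilmanifolds and solvmanifolds. For a suitable vector field $Z=x+iJx$, we exponentiate the operator $i(\delbar\iota_Z+\iota_Z\delbar)$ on a single Fourier mode. The resulting group is trivial on cohomology. On the other hand, $x$ contributes a damping factor, while $Jx$ contributes a volume-preserving flow whose distortion is measured by $\Pi$. Outside resonance the damping prevails, and the mode carries no harmonic forms. The Fourier expansion itself is classical, see \cite{brezin}.

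\section{Computing the cohomologies of solvmanifolds by means of Fourier modes}

Throughout, $G$ is a connected simply-connected solvable Lie group of dimension $2n$, with a lattice $\Gamma$ and a left-invariant complex structure $J$, and $X=\solvmfd$. Elements of $\g$ are left-invariant vector fields. They are divergence-free, since $G$ is unimodular. Integrability reads
\begin{equation}\label{eq:nij}
[Jx,Jx']-[x,x']=J\big([Jx,x']-[Jx',x]\big).
\end{equation}
We view forms on $G$ as functions $G\to\wedge^{\bullet,\bullet}\g_\C^*$, and we fix a left-invariant Hermitian metric for which $X$ has volume $1$. Then $\del$, $\delbar$, and $\delbar^*$ are matrices of left-invariant differential operators. A form is \emph{harmonic} if it is killed by $\delbar$ and $\delbar^*$.

The \emph{roots} are $\lambda_k=d\alpha_k/\alpha_k\in\g_\C^*$, and $\lambda_I=\sum_{k\in I}\lambda_k$. The roots vanish on the nilradical $\n\supseteq[\g,\g]$, and their sum is zero.

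\subsection{Rational series}

Let $N=\exp\n$. We use the following theorems of Mostow and Mal'cev, see \cite[Chapters II and III]{rag}. The group $\Gamma\cap N$ is a lattice in $N$, and $G/\Gamma N$ is a compact torus. The $\Q$-span of $\log(\Gamma\cap N)$ is a rational form of $\n$, preserved by $\Ad\Gamma$. If $\bb\subseteq\n$ is a rational ideal, then $\Gamma\cap\exp\bb$ is a lattice in $\exp\bb$, and $\Gamma\cap N$ projects to a lattice in $N/\exp\bb$.

A \emph{rational series} is a chain $0=\bb_0\subseteq\bb_1\subseteq\dots\subseteq\bb_r$ of ideals of $\g$ such that each $\bb_j$ is a rational subspace of $\n$, each $V_j:=\bb_j/\bb_{j-1}$ is a semi-simple $\g$-module, and $[\g,\g]\subseteq\bb_r$. By Lie's theorem, $G$ acts diagonally on $V_j\otimes\C$, through some of the $\alpha_k$. In particular $N$ acts trivially on $V_j$.

\begin{lem}\label{lem:series}
There is a rational series such that $\bb_{r-1}\subseteq[\g,\g]$, the ideal $\bb_r$ is the smallest rational subspace containing $[\g,\g]$, and $G$ acts on $V_r$ through a compact group.
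\end{lem}

\begin{proof}
Let $\mathfrak d$ be the smallest rational subspace containing $[\g,\g]$; it is an ideal. Put
\[
\mathfrak e=[\n,\n]+\sum_{\gamma\in\Gamma}(\Ad_\gamma-1)\n\subseteq[\g,\g].
\]
This subspace is rational. It is an ideal because $G$ acts on $\n/[\n,\n]$ by commuting operators. On $\mathfrak d/\mathfrak e$, the group $G$ acts through $G/\Gamma N$, hence semi-simply.

It remains to refine the chain $\mathfrak e\supseteq[\n,\n]\supseteq[\n,[\n,\n]]\supseteq\cdots$. Let $W\neq0$ be one of its quotients; $G$ acts on it through the Abelian group $G/N$. The unipotent parts of the operators $\Ad_\gamma$ on $W$, for $\gamma\in\Gamma$, are rational and commute with each other and with $G$. So their common fixed space $W'$ is non-zero, rational, and $G$-stable. On the generalized weight space of a character $\alpha$ in $W'\otimes\C$, the representation $\alpha^{-1}\Ad$ is unipotent and trivial on $\Gamma N$. Its image is compact, hence trivial. Thus $W'$ is semi-simple, and we repeat the argument with $W/W'$.
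\end{proof}

For the rest of this section we fix an arbitrary rational series. Put $B_j=\exp\bb_j$ and
\[
\Lambda_j=\{\eta\in\bb_j^*\;:\;\eta(\bb_{j-1})=0,\ \ \eta(\log(\Gamma\cap B_j))\subseteq2\pi\Z\}.
\]
This is the lattice of frequencies of the torus $T_j=B_j/(\Gamma\cap B_j)B_{j-1}$, and it is stable under $\Gamma$. For $\eta\in\Lambda_j$ and $g\in G$ write
\[
\eta^g=\eta\circ\Ad_g\in V_j^*\subseteq\bb_j^*,\qquad \Omega_\eta=\{\eta^g:g\in G\}.
\]
The stabilizer $G_\eta$ of $\eta$ contains $N$, so it is normal in $G$. Let $\g_\eta$ be its Lie algebra, and let $\Gamma_\eta=\Gamma\cap G_\eta$. The \emph{weights of $\eta$} are the characters $\chi$ such that $\eta$ is non-zero on the $\chi$-weight space of $V_j\otimes\C$. They form a set stable under conjugation.

\begin{lem}\label{lem:orbit}
Let $\eta\in\Lambda_j\setminus\{0\}$, with weights $\chi_1,\dots,\chi_s$.
\begin{enumerate}
\item The orbit $\Omega_\eta$ is closed, and its distance from $0$ has a positive lower bound independent of $\eta$. A given bounded set meets $\Omega_\eta$ only for $\eta$ in finitely many $\Gamma$-orbits.
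\item There are $m_1,\dots,m_s>0$ such that $\prod_k|\chi_k|^{m_k}=1$ on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $G=\Gamma K$ with $K$ compact. The points of $\Omega_\eta$ are the $(\eta^\gamma)^k$ with $\gamma\in\Gamma$ and $k\in K$. We have $|(\eta^\gamma)^k|\ge c\,|\eta^\gamma|$ with $c>0$ depending only on $K$, and $\eta^\gamma$ is a non-zero point of the lattice $\Lambda_j$. The three claims follow.

(ii) The real span $W$ of $\{\eta^\gamma:\gamma\in\Gamma\}$ contains the $\Gamma$-stable lattice $W\cap\Lambda_j$. So $\Gamma$ acts on $W$ with determinant $\pm1$. The $\Gamma$-module $W\otimes\C$ is diagonalizable and cyclic, and its characters are the distinct restrictions $\chi_k|_\Gamma$, each occurring once. Let $1/m_k$ be the number of indices $l$ with $\chi_l|_\Gamma=\chi_k|_\Gamma$. The homomorphism $\sum_km_k\log|\chi_k|\colon G\to\R$ vanishes on $\Gamma$. It is therefore bounded, hence zero.
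\end{proof}

\subsection{Fourier modes and resonances}

Let $E_j$ be the space of smooth forms on $G$ that are invariant under left translations by $\Gamma$ and by $B_j$. Thus $E_0=\wedge^{\bullet,\bullet}X$. For $u\in E_{j-1}$ and $\eta\in\Lambda_j$, put
\[
u_\eta(g)=\int_{T_j}u(\exp(v)\,g)\,e^{-i\eta(v)}\,dv ,
\]
where $dv$ has mass $1$. Then $u=\sum_\eta u_\eta$, and the series converges absolutely and locally uniformly with all derivatives. The map $u\mapsto u_\eta$ commutes with left-invariant differential operators, and
\[
u_\eta(\exp(v)\,g)=e^{i\eta(v)}u_\eta(g)\quad(v\in\bb_j),\qquad
u_\eta(\gamma g)=u_{\eta^\gamma}(g)\quad(\gamma\in\Gamma).
\]
So $u_0\in E_j$, and $u_\eta$ is a form on the complete manifold $X_\eta:=\Gamma_\eta\backslash G$.

Let $F_\eta$ be the complex of all smooth forms $w$ on $X_\eta$ such that $w(\exp(v)g)=e^{i\eta(v)}w(g)$ for $v\in\bb_j$. Differentiating the coefficients of such a form gives
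\begin{equation}\label{eq:mult}
(xw)(g)=i\,\eta^g(x)\,w(g)\qquad(x\in\bb_j).
\end{equation}

\begin{lem}\label{lem:L2}
If $u\in E_{j-1}$, then $(1+|\eta^g|)^m\,u_\eta\in L^2(X_\eta)$ for every $m\ge0$.
\end{lem}

\begin{proof}
By unfolding and by Bessel's inequality,
\[
\int_{X_\eta}|u_\eta|^2=\int_X\sum_{\gamma\in\Gamma_\eta\backslash\Gamma}|u_{\eta^\gamma}|^2\le\sup|u|^2 .
\]
Let $D=-\sum_k e_k^2$, for an orthonormal basis $\{e_k\}$ of $\bb_j$. Then $D^mu\in E_{j-1}$, and $(D^mu)_\eta=|\eta^g|^{2m}u_\eta$ by \eqref{eq:mult}. Apply the inequality to $D^mu$.
\end{proof}

The polytope $\Pi$ in \eqref{eq:Pi} satisfies $\Pi=-\Pi$, because the roots have sum zero. Its support function is
\begin{equation}\label{eq:h}
h(x):=\max_{\ell\in\Pi}\ell(x)=\max_I\,\re\lambda_I(Jx)\qquad(x\in\g).
\end{equation}

\begin{defi}\label{def:res}
A frequency $\eta\in\Lambda_j\setminus\{0\}$ is \emph{resonant} if $\eta^g=\ell|_{\bb_j}$ for some $g\in G$ and some $\ell\in\Pi$. We denote by $\mathcal R$ the set of $\Gamma$-orbits of resonant frequencies, for $1\le j\le r$. For an orbit $\omega\subset\Lambda_j$ in $\mathcal R$, we define the sub-complex
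\[
A_\omega^{\bullet,\bullet}=\{u\in E_{j-1}\;:\;u_\eta=0\text{ for all }\eta\in\Lambda_j\setminus\omega\}\subseteq\wedge^{\bullet,\bullet}X .
\]
\end{defi}

The set $\mathcal R$ is finite by Lemma \ref{lem:orbit}(i), and it is stable under $\omega\mapsto-\omega$.

\subsection{Vanishing of the non-resonant modes}

We first construct the vector field announced in the Introduction. The product $[Jx,x']$ used below is familiar from the theory of $j$-algebras, and from that of Abelian complex structures \cite{abd}. Lemma \ref{lem:orbit}(ii) plays the part that Diophantine estimates play in \cite{ot}.

\begin{lem}\label{lem:field}
Let $\eta\in\Lambda_j\setminus\{0\}$ be non-resonant. There is a smooth map $x\colon G\to\bb_j\cap J\g_\eta$, constant on the cosets of $G_\eta$, which is bounded together with its first left-invariant derivatives and satisfies
\begin{equation}\label{eq:delta}
\delta(g):=\eta^g(x(g))-h(x(g))\;\ge\;c\,(1+|\eta^g|)^{-m}
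\end{equation}
for some constants $c>0$ and $m\ge0$.
\end{lem}

\begin{proof}
Write $\bb=\bb_j$ and $V=V_j$, and let $U\subseteq V$ be the image of $\bb\cap J\n$. Let $\chi_1,\dots,\chi_s$ be the weights of $\eta$. Denote by $\mu_k$ their differentials and by $W_k\subseteq V_\C$ their weight spaces.

\step{1}{The case where some $W_k$ is contained in $U_\C$.}
Say $k=1$. The $G$-submodule $V'=(W_1+\overline{W_1})\cap V$ lies in $U$. Choose a subspace $S\subseteq\bb\cap J\n$ projecting isomorphically onto $V'$, and put $\zeta(g)=\eta^g|_S$. Evaluation on weight vectors gives $|\zeta(g)|\ge c_1|\chi_1(g)|$, and $|\chi_k(g)|\le c_2|\eta^g|$ for all $k$, with $c_1,c_2>0$. By Lemma \ref{lem:orbit}(ii),
\[
|\zeta(g)|\ge c_1\prod_{k>1}|\chi_k(g)|^{-m_k/m_1}\ge c\,(1+|\eta^g|)^{-m}.
\]
Let $x(g)\in S$ be the unit vector dual to $\zeta(g)/|\zeta(g)|$. Since $V'$ is a submodule, the first left-invariant derivatives of $\zeta$ are $O(|\zeta|)$, so those of $x$ are bounded. Finally $Jx(g)\in\n\subseteq\g_\eta$. Hence $h(x(g))=0$ and $\delta=|\zeta|$.

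\step{2}{If no $W_k$ is contained in $U_\C$, then $J\bb\subseteq\g_\eta$.}
For $x,x'\in\bb$, the left-hand side of \eqref{eq:nij} lies in $\n$. Hence
\[
[Jx,x']-[Jx',x]\in\bb\cap J\n .
\]
If $x'\in\bb\cap J\n$, then $Jx'$ acts trivially on $V$. It follows that $\ad_{Jx}$ preserves $U$. Let $P_x$ be the operator it induces on $V/U$, and write $\hat x$ for the class of $x$ in $V/U$. Extending everything $\C$-linearly, we obtain
\[
P_x\,\hat x'=P_{x'}\,\hat x\qquad(x,x'\in\bb_\C).
\]
Each $P_x$ is diagonalizable. Put $\nu_k=\mu_k\circ J|_{\bb_\C}$. By hypothesis there is $x_k\in\bb_\C$ whose image in $V_\C$ lies in $W_k$ and such that $\hat x_k\ne0$. It satisfies $P_x\hat x_k=\nu_k(x)\hat x_k$.

Suppose that some $\nu_k$ is non-zero, say $\nu_1$. From $P_{x_1}\hat x=\nu_1(x)\hat x_1$ we see that $P_{x_1}$ has rank one. Being diagonalizable, it has exactly one non-zero eigenvalue, namely $\nu_1(x_1)$. Every $\nu_k(x_1)$ is an eigenvalue of $P_{x_1}$, so it equals $0$ or $\nu_1(x_1)$. Thus no combination of $\nu_1,\dots,\nu_s$ with strictly positive coefficients vanishes. But $\sum_km_k(\mu_k+\bar\mu_k)=0$ by Lemma \ref{lem:orbit}(ii), and conjugation permutes the $\mu_k$. This is a contradiction. So all the $\mu_k$ vanish on $J\bb$, which means that $J\bb\subseteq\g_\eta$.

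\step{3}{The case where $J\bb\subseteq\g_\eta$.}
The closed set $\Omega_\eta$ is disjoint from the compact convex set $\Pi|_\bb$. Let $2\varepsilon>0$ be their distance. For $\zeta\in\bb^*$ consider the convex set
\[
K_\zeta=\{x\in\bb\;:\;|x|\le1,\ \ \zeta(x)-h(x)>\varepsilon\}.
\]
By separation, $K_\zeta\neq\emptyset$ for $\zeta\in\Omega_\eta$. An element of $K_\zeta$ also lies in $K_{\zeta'}$ for $\zeta'$ near $\zeta$. Identifying $\bb^*$ with $\bb$, we have $\zeta/|\zeta|\in K_\zeta$ for large $|\zeta|$. A finite partition of unity therefore gives a smooth map $\xi$, defined near $\Omega_\eta$, such that $\xi(\zeta)\in K_\zeta$ everywhere and $\xi(\zeta)=\zeta/|\zeta|$ for large $|\zeta|$.

Put $x(g)=\xi(\eta^g)$, so that $\delta>\varepsilon$. The first left-invariant derivatives of $\eta^g$ are $O(|\eta^g|)$, while $d\xi=O(|\zeta|^{-1})$ on $\Omega_\eta$. Hence those of $x$ are bounded.
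\end{proof}

For a vector field $Z$ of type $(0,1)$, put $L_Z=\delbar\iota_Z+\iota_Z\delbar$. This is a derivation of bi-degree $(0,0)$. It commutes with $\delbar$ and acts as $Z$ on functions. For $Z\in\g^{0,1}$, let $M_Z$ be its restriction to $\wedge^{\bullet,\bullet}\g_\C^*$. The Lie derivative along $Z$ is the sum of $L_Z$ and an operator of bi-degree $(1,-1)$. On $\wedge^{\bullet,\bullet}\g_\C^*$ the two operators therefore have the same eigenvalues, that is,
\begin{equation}\label{eq:spec}
\text{the eigenvalues of $M_Z$ are the numbers $-\lambda_I(Z)$.}
\end{equation}

\begin{prop}\label{prop:vanish}
If $u\in E_{j-1}$ is harmonic and $\eta\in\Lambda_j\setminus\{0\}$ is non-resonant, then $u_\eta=0$.
\end{prop}

\begin{proof}
Take $x$ as in Lemma \ref{lem:field}, and put $y=Jx$. We regard $x$ and $y$ as vector fields on $X_\eta$. The field $Z=x+iy$ is bounded and of type $(0,1)$.

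\step{1}{The operator $L_Z$ on $F_\eta$.}
Write $x=\sum_kc_ke_k$ in a basis $\{e_k\}$ of $\bb_j\cap J\g_\eta$, and put $Z_k=e_k+iJe_k$. By \eqref{eq:mult}, on $F_\eta$ we have
\begin{equation}\label{eq:L}
iL_Z=-y-a+iQ,\qquad a(g)=\eta^g(x(g)),\qquad Q=\sum_kc_k\,M_{Z_k}+\sum_k\delbar c_k\wedge\iota_{Z_k}.
\end{equation}
Here $y$ differentiates the coefficients, and $Q$ is a bounded function with values in $\operatorname{End}(\wedge^{\bullet,\bullet}\g_\C^*)$. The functions $a$, $Q$, and $\delta$ are constant on the cosets of the normal subgroup $G_\eta$.

Let $\mathcal I$ be the ideal of $\wedge^{\bullet,\bullet}\g_\C^*$ generated by the forms $\theta^{0,1}$, where $\theta\in\g^*$ vanishes on $\g_\eta$. Such a $\theta$ is closed, so $\delbar\theta^{0,1}=0$. Also $\theta^{0,1}(Z_k)=\theta(Z_k)=0$, since $e_k,Je_k\in\g_\eta$. Hence $\iota_{Z_k}$ and $M_{Z_k}$ preserve every power of $\mathcal I$. Since $\delbar c_k(g)\in\mathcal I$, the second sum in $Q(g)$ maps $\mathcal I^p$ to $\mathcal I^{p+1}$, and so it does not affect the eigenvalues.

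The roots vanish on $x(g)\in\n$. By \eqref{eq:spec}, the eigenvalues of $iQ(g)$ are thus the numbers $\lambda_I(y(g))$. By \eqref{eq:h}, their real parts are at most $h(x(g))$. Since $Q$ is bounded, putting $Q(g)$ in triangular form in a unitary basis gives the standard bound
\begin{equation}\label{eq:exp}
\big\|e^{t(-a(g)+iQ(g))}\big\|\le C\,(1+t)^{d}\,e^{-t\delta(g)}\qquad(t\ge0),
\end{equation}
where $d=4^n$ and $C$ is independent of $g$ and $t$.

\step{2}{The group generated by $iL_Z$.}
The map $y$ takes values in $\g_\eta$ and is constant on the cosets of $G_\eta$. So the flow of $-y$ is $\Phi_t(g)=g\exp(-t\,y(g))$. This flow is complete, preserves each coset of $G_\eta$, and commutes with left translations by $G_\eta$. It preserves the volume, because $\operatorname{div}y=\sum_k(Je_k)c_k=0$. For $w\in F_\eta$ define $U_tw\in F_\eta$ by
\[
(U_tw)(g)=e^{t(-a(g)+iQ(g))}\,w(\Phi_t(g)).
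\]
By \eqref{eq:L}, the equation $\partial_tw_t=iL_Zw_t$ in $F_\eta$ is a linear ordinary differential equation along the flow lines. Its unique smooth solution with $w_0=w$ is $U_tw$. Since $L_Z$ commutes with $\delbar$, uniqueness shows that $U_t$ commutes with $\delbar$.

Now take $w=u_\eta$, which is harmonic. Then $\delbar U_tw=0$, and so
\begin{equation}\label{eq:homotopy}
U_tw-w=\delbar\sigma_t,\qquad \sigma_t:=i\int_0^t\iota_ZU_sw\,ds .
\end{equation}

\step{3}{Conclusion.}
By \eqref{eq:exp}, and since $\Phi_t$ preserves $\delta$ and the volume,
\[
\|U_tw\|^2_{L^2(X_\eta)}\le C^2\int_{X_\eta}(1+t)^{2d}e^{-2t\delta}\,|w|^2 .
\]
The integrand tends to zero pointwise as $t\to+\infty$. It is bounded, uniformly in $t\ge0$, by a multiple of $(1+\delta^{-2d})|w|^2$. This function is integrable by \eqref{eq:delta} and Lemma \ref{lem:L2}. Hence $\sigma_t\in L^2$ for each $t\geq 0$, and $U_tw\to0$ in $L^2$.

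We finish with the usual cut-off argument on a complete manifold. Choose compactly supported smooth functions $0\le\rho_k\le1$ with $\rho_k\to1$ pointwise and $\sup|d\rho_k|\to0$. Since $\delbar^*w=0$, we have
\[
\langle\rho_k\,\delbar\sigma_t,w\rangle=-\langle\delbar\rho_k\wedge\sigma_t,w\rangle\longrightarrow0\qquad(k\to\infty).
\]
By \eqref{eq:homotopy}, this gives $\|w\|^2=\langle U_tw,w\rangle$ for all $t\ge0$. Letting $t\to+\infty$, we get $w=0$.
\end{proof}

\subsection{The Bott-Chern cohomology}

It remains to treat $E_r$. If $\beta$ is a unitary character of $G$ trivial on $\Gamma$, then $\theta_\beta=d\beta/\beta$ is an imaginary left-invariant form. So $\beta\cdot\wedge^{\bullet,\bullet}\g_\C^*$ is a sub-complex of $\wedge^{\bullet,\bullet}X$.

\begin{lem}\label{lem:char}
The set $\mathcal B_\Gamma$ contains $1$, is stable under conjugation, and has at most $4^n$ elements. If $\beta\notin\mathcal B_\Gamma$, then $(\beta\cdot\wedge^{\bullet,\bullet}\g_\C^*,\delbar)$ is acyclic.
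\end{lem}

\begin{proof}
The function $\beta\alpha_I^{-1}$ is holomorphic if and only if $\theta_\beta^{0,1}=\lambda_I^{0,1}$, that is,
\[
\theta_\beta=\lambda_I^{0,1}-\overline{\lambda_I^{0,1}} .
\]
So each $I$ gives at most one $\beta$, and $I=\emptyset$ gives $\beta=1$. If $I$ gives $\beta$, then its complement gives $\beta^{-1}=\bar\beta$.

If $\beta\notin\mathcal B_\Gamma$, choose $Z\in\g^{0,1}$ with $\theta_\beta(Z)\ne\lambda_I(Z)$ for all $I$. On $\beta\cdot\wedge^{\bullet,\bullet}\g_\C^*$, the null-homotopic operator $L_Z$ acts as $\theta_\beta(Z)+M_Z$, which is invertible by \eqref{eq:spec}.
\end{proof}

We use the following result of J.~Stelzig \cite{stelzig}; compare \cite[Theorem 1.3]{ak}. \emph{If a morphism of bounded double complexes of $\C$-vector spaces is an isomorphism in $\del$-cohomology and in $\delbar$-cohomology, then it is an isomorphism in de Rham, Bott-Chern, and Aeppli cohomology.}

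\begin{thm}\label{thm:main}
Let $X=\solvmfd$ be a solvmanifold with a left-invariant complex structure, and fix a rational series. Then the sub-complex
\begin{equation}\label{eq:sum}
C_\Gamma^{\bullet,\bullet}\oplus\bigoplus_{\omega\in\mathcal R}A_\omega^{\bullet,\bullet}\;\subseteq\;\wedge^{\bullet,\bullet}X
\end{equation}
computes the cohomologies of $X$, and each of its finitely many summands is a direct summand of the double complex $\wedge^{\bullet,\bullet}X$. In particular, if $\mathcal R=\emptyset$, then
\[
H^{p,q}_{BC}(X)\simeq H\Big(C_\Gamma^{p-1,q-1}\xrightarrow{\del\delbar}C_\Gamma^{p,q}\xrightarrow{\del+\delbar}C_\Gamma^{p+1,q}\oplus C_\Gamma^{p,q+1}\Big)\qquad\text{for all }p,q .
\]
\end{thm}

\begin{proof}
For $u\in E_0$, define $u^{(0)}=u$ and $u^{(j)}=(u^{(j-1)})_0\in E_j$. Since $B_r\supseteq[G,G]$, the coefficients of $u^{(r)}$ are functions on the compact torus $G/\Gamma B_r$. We expand them in the characters $\beta$ of this torus, which are all the unitary characters of $G$ trivial on $\Gamma B_r$. This gives
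\begin{equation}\label{eq:expansion}
u=\sum_{j=1}^r\ \sum_{\eta\in\Lambda_j\setminus\{0\}}(u^{(j-1)})_\eta\;+\sum_{\beta|_{\Gamma B_r}=1}P_\beta u,\qquad P_\beta u:=\beta\int_X\bar\beta\,u .
\end{equation}
The integral is taken coefficientwise. The map $P_\beta$ is the twisted form of Belgun's symmetrization used in the proof of \cite[Theorem 2.9]{ak}. It makes sense for every unitary character $\beta$ trivial on $\Gamma$, and it is the orthogonal projection onto $\beta\cdot\wedge^{\bullet,\bullet}\g_\C^*$. Similarly, for $\omega\subset\Lambda_j$ in $\mathcal R$, the map $P_\omega u=\sum_{\eta\in\omega}(u^{(j-1)})_\eta$ is the orthogonal projection onto $A_\omega^{\bullet,\bullet}$. All these projections commute with left-invariant differential operators, and the $A_\omega^{\bullet,\bullet}$ are orthogonal to each other and to $E_r$.

Two summands can overlap in just one way. Suppose that $\beta\in\mathcal B_\Gamma$ is non-trivial on $B_r$, and let $j$ be the first index such that it is non-trivial on $B_j$. Then $\beta$ has the single frequency $\eta=-i\theta_\beta|_{\bb_j}$, and it would lie in $A_{\{\eta\}}^{\bullet,\bullet}$ if $\eta$ were resonant. To exclude this, we take the series in the statement to end at the smallest rational subspace $\mathfrak d$ containing $[\g,\g]$; see Remark \ref{rem:normalization}. A unitary character $\beta$ trivial on $\Gamma$ is then trivial on $B_r$, because $\n\cap\ker\theta_\beta$ is rational and contains $[\g,\g]$. Thus $C_\Gamma^{\bullet,\bullet}\subseteq E_r$, the sum \eqref{eq:sum} is direct, and
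\[
P=\sum_{\beta\in\mathcal B_\Gamma}P_\beta+\sum_{\omega\in\mathcal R}P_\omega
\]
is a retraction of double complexes onto it. So its inclusion is injective in Dolbeault cohomology.

If $u$ is harmonic, then so is every term of \eqref{eq:expansion}. The terms with $\eta$ non-resonant vanish by Proposition \ref{prop:vanish}. The terms with $\beta\notin\mathcal B_\Gamma$ are harmonic and, by Lemma \ref{lem:char}, $\delbar$-exact on $X$, so they vanish too. Hence $u=Pu$. By Hodge theory, the inclusion is surjective in Dolbeault cohomology.

Since \eqref{eq:sum} is stable under conjugation, the inclusion is also an isomorphism in $\del$-cohomology. Stelzig's theorem completes the proof.
\end{proof}

\begin{rem}\label{rem:normalization}
In Theorem \ref{thm:main}, and from now on, rational series are normalized by $\bb_r=\mathfrak d$. The series of Lemma \ref{lem:series} is normalized. Any other rational series becomes so on replacing $\bb_j$ by $\bb_j\cap\mathfrak d$, since a submodule of a semi-simple module is semi-simple.
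\end{rem}

\section{Applications}\label{sec:appl}

\subsection{A condition independent of the lattice}

The following condition involves only $(\g,J)$.

\begin{assumption}\label{ass}
For every $\ell\in\Pi$, the closure of the $G$-orbit of $\ell|_{[\g,\g]}$ in $[\g,\g]^*$ contains $0$.
\end{assumption}

\begin{thm}\label{thm:ass}
If $(G,J)$ satisfies Assumption \ref{ass}, then $C_\Gamma^{\bullet,\bullet}$ computes the cohomologies of $\solvmfd$ for every lattice $\Gamma$.
\end{thm}

\begin{proof}
Take the series of Lemma \ref{lem:series}. By Theorem \ref{thm:main}, it suffices to show that $\mathcal R=\emptyset$. Suppose that $\eta\in\Lambda_j\setminus\{0\}$ and $\eta^g=\ell|_{\bb_j}$ with $\ell\in\Pi$.

If $j<r$, then $\bb_j\subseteq[\g,\g]$. So $\Omega_\eta$ accumulates at $0$, against Lemma \ref{lem:orbit}(i).

If $j=r$, then $\Omega_\eta$ is compact. So some point of $\Omega_\eta$ vanishes on the ideal $[\g,\g]$, and then $\eta$ does too. Thus $\ker\eta$ is a proper rational subspace of $\bb_r$ containing $[\g,\g]$, against the minimality of $\bb_r$.
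\end{proof}

\subsection{Special classes of solvmanifolds}

\begin{cor}\label{cor:classes}
The complex $C_\Gamma^{\bullet,\bullet}$ computes the cohomologies of $\solvmfd$, for every lattice $\Gamma$, in each of the following cases:
\begin{enumerate}
\item the functions $\log|\alpha_k|$ are pluriharmonic, or equivalently, $\ad_{Jx}$ has purely imaginary spectrum for every $x\in[\g,\g]$;
\item $J[\g,\g]\subseteq\n$;
\item $G$ is of rigid type, that is, all the roots are imaginary;
\item $J$ is Abelian, that is, $[Jx,Jx']=[x,x']$ for all $x,x'\in\g$;
\item there are a $J$-invariant ideal $\kk\subseteq\n$ of $\g$ and an element $y\in\g$ such that all the eigenvalues of $\ad_y$ on $([\g,\g]+\kk)/\kk$ have negative real part;
\item $G$ is almost Abelian, that is, $\g$ has an Abelian ideal of codimension one;
\item $n\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
We check Assumption \ref{ass}.

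(i)--(iii) Both conditions in (i) say that the forms $\re\lambda_k\circ J$ are closed. So $\Pi$ restricts to zero on $[\g,\g]$. Cases (ii) and (iii) are instances of (i).

(iv) The algebra $\g_\C$ is the sum of the Abelian sub-algebras $\g^{1,0}$ and $\g^{0,1}$, so $[\g,\g]$ is Abelian \cite{petravchuk}. For $x\in[\g,\g]$, let $P_x$ be the restriction of $\ad_{Jx}$ to $[\g,\g]$. As in \cite{abd}, these operators commute and satisfy $P_xx'=P_{x'}x$. Hence $P_xP_{x'}=P_{P_xx'}$. By unimodularity, all the positive powers of $P_x$ then have trace zero. So $\ad_{Jx}$ is nilpotent, and (i) applies.

(v) Every $\ell\in\Pi$ vanishes on $\kk$. So $\ell\circ\Ad_{\exp ty}$ tends to $0$ on $[\g,\g]$ as $t\to+\infty$.

(vi) Let $\mathfrak a$ be the Abelian ideal, put $\kk=\mathfrak a\cap J\mathfrak a$, and choose $x\in\mathfrak a$ with $Jx\notin\mathfrak a$. By \eqref{eq:nij}, $[Jx,Jx']=J[Jx,x']$ for $x'\in\kk$, so $\kk$ is an ideal. Either $[\g,\g]=[Jx,\mathfrak a]$ lies in $\kk$, or $Jx$ acts non-trivially on the line $\mathfrak a/\kk$. In both cases (v) applies.

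(vii) By (iii) and (vi), we may assume that $n=2$, that some root is not imaginary, and that $\g$ is not almost Abelian. The nilradical contains its own centralizer. If $\dim\n\le2$, then $\g/\n$ would embed in $\mathfrak{sl}(\n)$ as an Abelian sub-algebra of dimension at least $2$, which is impossible. So $\n$ is the Heisenberg algebra; let $z$ span its centre. By unimodularity, $z$ is central in $\g$ and the roots are $0,0,\lambda,-\lambda$, with $\lambda\neq0$ real.

By \eqref{eq:nij}, $\ad_{Jz}$ commutes with $J$, so it has no simple real eigenvalue. Hence $Jz\in\ker\lambda=\n$. The image of $\ad_{Jz}$ is a non-zero $J$-invariant subspace of $\n$, so it equals $\kk:=\n\cap J\n=\langle z,Jz\rangle$. Thus $\kk$ is an ideal, and $\g$ acts on the line $\n/\kk$ by $\pm\lambda$. So (v) applies.
\end{proof}

\begin{rem}
Case (ii) holds if $[\g,\g]$ lies in a $J$-invariant nilpotent ideal. This covers nilmanifolds, complex parallelizable solvmanifolds, solvmanifolds of splitting type, and all solvmanifolds with $J\n=\n$. Case (v) covers the Oeljeklaus-Toma manifolds, where $\g=\R^s\ltimes(\R^s\oplus\C^t)$ and $\kk=\C^t$.
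\end{rem}

\subsection{Arbitrary invariant complex structures}

The next two results need no assumption on $(G,J)$.

\begin{thm}\label{thm:quotient}
Every lattice $\Gamma$ of $G$ has finite index in a lattice $\Gamma'$ such that $C_{\Gamma'}^{\bullet,\bullet}$ computes the cohomologies of $\Gamma'\backslash G$.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the $\Z$-span of $\log(\Gamma\cap N)$. For an integer $m\ge1$, the group $\Delta_m$ generated by $\exp(\frac1m\mathcal L)$ is a lattice in $N$, by \cite[Theorem 2.12]{rag}. It is normalized by $\Gamma$ and contains $\Gamma\cap N$. So $\Gamma_m=\Gamma\Delta_m$ is a lattice containing $\Gamma$ with finite index, and it defines the same rational form of $\n$.

Fix a rational series. If $\eta$ is a non-zero frequency for $\Gamma_m$, then $\eta/m$ is a non-zero frequency for $\Gamma$. By Lemma \ref{lem:orbit}(i), the distance of $\Omega_\eta$ from $0$ is at least $cm$, with $c>0$ independent of $\eta$ and $m$. Since $\Pi$ is bounded, $\Gamma_m$ has no resonant frequency for large $m$.
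\end{proof}

\begin{thm}\label{thm:ddbar}
A solvmanifold $\solvmfd$ with a left-invariant complex structure satisfies the $\del\delbar$-Lemma if and only if the finite-dimensional double complex $C_\Gamma^{\bullet,\bullet}$ does.
\end{thm}

\begin{proof}
The $\del\delbar$-Lemma passes to direct summands, which gives one implication. Conversely, suppose that it holds for $C_\Gamma^{\bullet,\bullet}$, hence for the summand $\wedge^{\bullet,\bullet}\g_\C^*$. Let $\theta\in\g^*$ be closed. The form $d\theta^{1,0}=-d\theta^{0,1}$ is exact and of type $(1,1)$. It is therefore $\del\delbar$ of a constant, that is, zero. So $\theta\circ J$ is closed too. This shows that $[\g,\g]$ is $J$-invariant. By Corollary \ref{cor:classes}(ii), $C_\Gamma^{\bullet,\bullet}$ computes the Bott-Chern and de Rham cohomologies of $\solvmfd$, and the claim follows.
\end{proof}

\section{Examples}

We describe a family that contains both non-resonant and resonant complex structures. Put $a=(3+\sqrt5)/2$ and $D_t=\diag(a^t,a^{-t})$. The Hermitian form
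\[
H(z,z')=i\,(z_1\bar z_2'-z_2\bar z_1')
\]
on $\C^2$ has signature $(1,1)$ and is invariant under $D_t$. Since $D_1$ is conjugate to an element of $\mathrm{SL}(2;\Z)$, it preserves a lattice $\Sigma_0\subset\R^2$ of covolume one. The form $\im H$ is integral on $\Sigma=\Sigma_0+i\Sigma_0$. Let $G=\C^2\times\R\times\R$, with product
\[
(z,s,t)\,(z',s',t')=\big(z+D_tz',\ s+s'+\tfrac12\im H(z,D_tz'),\ t+t'\big).
\]
This group is completely-solvable, its nilradical is $N=\{t=0\}$, and $\Gamma=\Sigma\times\frac12\Z\times\Z$ is a lattice.

For $\tau\in\C\setminus\R$, put $w=s+\frac i4H(z,z)+\tau t$. Then $(z,w)\colon G\to\C^3$ is a diffeomorphism. In these coordinates, left translation by $(z_0,s_0,t_0)$ is the holomorphic map
\begin{equation}\label{eq:action}
(z,w)\mapsto\big(z_0+D_{t_0}z,\ w_0+w+\tfrac i2H(D_{t_0}z,z_0)\big),
\end{equation}
where $w_0=w(z_0,s_0,t_0)$. So these coordinates define a left-invariant complex structure $J_\tau$, and we write $X_\tau=(\solvmfd,J_\tau)$. The form $dz_1\wedge dz_2\wedge dw$ is left-invariant; six-dimensional solvmanifolds with an invariant holomorphic volume form are studied in \cite{fou}.

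\begin{ex}[Non-resonant structures]
Take $\bb_1=\R\,\partial_s$ and $\bb_2=\n=[\g,\g]$. The non-zero roots are $\pm\log a\;dt$, each occurring twice, so
\[
\Pi=\{c\;dt\circ J_\tau\;:\;|c|\le2\log a\}.
\]
We have $dt(J_\tau\partial_s)=1/\im\tau$, so Assumption \ref{ass} fails. The only element of $\Pi$ vanishing on $\bb_1$ is $0$, so $\Lambda_2$ contains no resonant frequency. The frequencies in $\Lambda_1$ are fixed by $G$ and are given by $\eta(\partial_s)=4\pi k$ with $k\in\Z$. They are resonant exactly when
\[
0<2\pi\,|k|\,|\im\tau|\le\log a .
\]
Every character of $G$ is a function of $t$, so it is holomorphic only if it is trivial. Since the $\alpha_I$ are positive, $\mathcal B_\Gamma=\{1\}$. By Theorem \ref{thm:main}, the left-invariant forms compute the cohomologies of $X_\tau$ whenever $2\pi|\im\tau|>\log a$.
\end{ex}

\begin{thm}\label{thm:example}
There is $\tau\in\C\setminus\R$ such that both $\dim H^{1,1}_{\delbar}$ and $\dim H^{1,1}_{BC}+\dim H^{2,2}_{BC}$ are unbounded on the manifolds $(\Gamma'\backslash G,J_\tau)$, as $\Gamma'$ ranges over the subgroups of finite index in $\Gamma$.
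\end{thm}

\begin{proof}
The centre of $G$ acts by $w\mapsto w+s$, with $s\in\R$. We say that a form has \emph{weight one} if this action multiplies it by $e^{4\pi is}$. We mark weight-one parts by the subscript $1$. Taking them preserves exact sequences, by averaging over the circle $\R/\frac12\Z$.

\step{1}{The infinite cyclic covering.}
By \eqref{eq:action}, the complex manifold $Y=(\Gamma\cap N)\backslash\C^3$ does not depend on $\tau$. It is a principal $\C^*$-bundle over $T=\C^2/\Sigma$, with fibre coordinate $e^{4\pi iw}$. A function $f(z)e^{4\pi iw}$ is invariant under $\Gamma\cap N$ if and only if
\[
f(z+\sigma)=e^{2\pi H(z,\sigma)+\pi H(\sigma,\sigma)}f(z)\qquad(\sigma\in\Sigma).
\]
This is the factor of automorphy of a line bundle $L$ on $T$ with Hermitian form $2H$, which is non-degenerate with one negative eigenvalue. By Mumford's index theorem, $H^0(T;L)=0$, while $H^1(T;L)$ is finite-dimensional and non-zero; see \cite[Chapter 3]{bl}. Computing \v Cech cohomology with the preimage of a Stein covering of $T$, we get $H^q(Y;\mathcal O)_1\simeq H^q(T;L)$.

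Contraction with $\partial/\partial w$ gives the exact sequence
\[
0\to\mathcal O\otimes\langle dz_1,dz_2\rangle\to\Omega^1_Y\to\mathcal O\to0 .
\]
Since $H^0(Y;\mathcal O)_1=0$, the space $H^1(T;L)\otimes\langle dz_1,dz_2\rangle$ injects into $H^{1,1}_{\delbar}(Y)_1$.

\step{2}{The choice of $\tau$.}
For $\tau\in\C$, let $\varphi_\tau$ be the automorphism $(z,w)\mapsto(D_1z,w+\tau)$ of $Y$. Choose an eigenvector $e\in H^1(Y;\mathcal O)_1$ of $\varphi_0^*$, with eigenvalue $\kappa\neq0$. Then $e\otimes dz_1$ and $e\otimes dz_2$ are eigenvectors of $\varphi_\tau^*$, with eigenvalues $e^{4\pi i\tau}\kappa a$ and $e^{4\pi i\tau}\kappa a^{-1}$. At least one of $\kappa a$ and $\kappa a^{-1}$ has modulus different from $1$. So we can choose $\tau\notin\R$ such that $\varphi_\tau^*$ fixes a non-zero class in $H^{1,1}_{\delbar}(Y)_1$.

We have $X_\tau=Y/\langle\varphi_\tau\rangle$, and the sequence
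\[
0\to\wedge^{1,\bullet}X_\tau\to\wedge^{1,\bullet}Y\xrightarrow{\varphi_\tau^*-1}\wedge^{1,\bullet}Y\to0
\]
is exact. For surjectivity, split a form into two parts supported in $\{t\ge0\}$ and in $\{t\le1\}$, and apply to each a locally finite geometric series in $\varphi_\tau^*$ or its inverse. By the long exact sequence, the fixed class comes from $H^{1,1}_{\delbar}(X_\tau)_1$. The centre acts by holomorphic isometries, so $X_\tau$ carries a non-zero harmonic $(1,1)$-form of weight one.

\step{3}{Finite coverings.}
Let $\mathcal H\neq0$ be the space of harmonic $(1,1)$-forms of weight one on $(G,J_\tau)$ that are invariant under some subgroup of finite index in $\Gamma$. Every element of the group $N_\Q=\Q\Sigma\times\Q\times\{0\}$ lies in one of the lattices $\frac1m\Sigma\times\frac1{2m^2}\Z\times\Z$. These contain $\Gamma$ with finite index, so $N_\Q$ commensurates $\Gamma$. Hence $N_\Q$ acts on $\mathcal H$ by left translations.

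For $s\in\Q$, the element $(0,s,0)$ is a commutator in $N_\Q$ and acts by the scalar $e^{4\pi is}$. If $\mathcal H$ had finite dimension $d\ge1$, taking determinants would give $e^{4\pi isd}=1$ for all $s\in\Q$, which is false. So $\mathcal H$ is infinite-dimensional. Any finite subset of $\mathcal H$ descends to a common finite covering of $X_\tau$. Therefore $\dim H^{1,1}_{\delbar}$ is unbounded.

Finally, on any compact complex manifold one has $\dim H^{p,q}_{BC}+\dim H^{p,q}_A\ge\dim H^{p,q}_{\delbar}+\dim H^{p,q}_{\del}$, by \cite[Theorem A]{at}. In complex dimension three, the Hodge-$*$-operator gives $\dim H^{1,1}_A=\dim H^{2,2}_{BC}$. The second claim follows.
\end{proof}

\begin{rem}
Since $\dim C_{\Gamma'}^{\bullet,\bullet}\le16^3$ for all $\Gamma'$, the resonant summands cannot be omitted from Theorem \ref{thm:main}. By Lemma \ref{lem:char}, allowing more characters in \eqref{eq:C} would not help. By Corollary \ref{cor:classes}(vii), no such example exists in complex dimension less than three.
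\end{rem}

\end{document}
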